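# Sharp Young's inequality and its converse from the textbook Hölder argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** The textbook proof of Young's convolution inequality applies Hölder's inequality to the integral defining $(f*g)(z)$ and then integrates in $z$. It gives the constant 1. We insert one weight, built from the primitives of $f^p$ and $g^q$, and the same argument gives the sharp constant in both Young's inequality and its converse. The proof applies directly to all nonnegative $f\in L^p$ and $g\in L^q$. It needs no duality, Jacobian, approximation or flow.

## 1. The theorem, earlier proofs, and what is new

For $0<t\le\infty$ define $t'$ by $1/t+1/t'=1$, and put
$$C_t=\Bigl(\frac{t^{1/t}}{|t'|^{1/t'}}\Bigr)^{1/2},\qquad C_1=C_\infty=1 .$$

**Theorem 1.** *Let $p,q,r>0$ satisfy $1/p+1/q=1+1/r$, and put $K=C_pC_q/C_r$. For all nonnegative $f\in L^p(\mathbb R^N)$ and $g\in L^q(\mathbb R^N)$,*
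$$\|f*g\|_r\le K^N\|f\|_p\|g\|_q\qquad\text{if } p,q,r\ge1,$$
$$\|f*g\|_r\ge K^N\|f\|_p\|g\|_q\qquad\text{if } p,q,r\le1 .$$
*If $p,q,r$ all lie in $(1,\infty)$ or all lie in $(0,1)$, suitable Gaussians give equality.*

**Earlier proofs.** With 1 in place of $K$, these inequalities are due to Young and to Leindler [12]. The sharp forward inequality is due to Beckner [2] and Brascamp–Lieb [5], and the sharp converse to Brascamp–Lieb [5]. Their proofs use rearrangement and tensor powers. Other proofs of the forward inequality appear in [4, 6, 8, 11, 13]. The shortest proofs I know that cover both directions are of two kinds.

- **Transport.** Barthe [1] reduces to continuous positive functions and tests the convolution against a dual function. He then makes a nonlinear change of variables in the plane, built from two monotone transport maps and a rotation. Rioul [15] gives a version in terms of Rényi entropies.
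- **Heat flow and Gaussian interpolation.** Bennett–Bez [3] and Toscani [16] evolve $f^p$ and $g^q$ by heat equations, prove a monotonicity formula, and identify the limits of the flow. Chen–Dafnis–Paouris [7] deduce the theorem from Hölder-type inequalities for correlated Gaussian vectors.

The recent extensions to locally compact groups [17] and to quantum systems [14] also refer to the original, transport and heat-flow proofs for the Euclidean case.

**What is new.** The contribution is a simpler proof. It rests on Proposition 2 below, which to my knowledge is new: *every $C^1$ function from the open unit square to $[0,1]$ with positive partial derivatives yields a Young inequality and a converse, with an explicit constant.* A linear function gives the constant 1, and a function built from Gaussians gives $K$.

Two ideas come from Barthe [1]. One is to parametrize a function by its accumulated mass, which he credits to Henstock–Macbeath [10]. The other is to bound a derivative from below by the arithmetic–geometric mean inequality. Section 6 explains how the two proofs differ.

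Sections 2–4 contain the complete proof of Theorem 1. Section 5 is a supplement on the equality cases.

**Notation.** The symbol $\lessgtr$ means $\le$ in the forward case and $\ge$ in the reverse case. We take $f$ and $g$ to be Borel and finite-valued. In Sections 2, 3 and 5 we assume that $N=1$ and that $p,q,r$ all lie in $(1,\infty)$ or all lie in $(0,1)$. We then put $\lambda=r'/q'$ and $\mu=r'/p'$, so that
$$\lambda,\mu>0,\qquad \lambda+\mu=1,\qquad \frac1p=\frac1r+\frac{\lambda}{r'},\qquad \frac1q=\frac1r+\frac{\mu}{r'}. \tag{1}$$

## 2. The textbook argument with a weight

**Proposition 2.** *Let $\Psi:(0,1)^2\to[0,1]$ be a $C^1$ function whose partial derivatives $\Psi_1,\Psi_2$ are positive, and put*
$$M=(\Psi_1/\lambda)^{\lambda}\,(\Psi_2/\mu)^{\mu}.$$
*If $f,g\ge0$ on $\mathbb R$ and $\|f\|_p=\|g\|_q=1$, then*
$$\|f*g\|_r^r\ \lessgtr\ \int_0^1\!\!\int_0^1M(a,b)^{1-r}\,da\,db .$$

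*Proof.* Put
$$A(x)=\int_{-\infty}^x f^p,\qquad B(y)=\int_y^{\infty}g^q .$$
After a change on null sets, $f$ and $g$ vanish outside the open intervals $I=\{0<A<1\}$ and $J=\{0<B<1\}$ respectively. On $I\times J$ define
$$w(x,y)=M\bigl(A(x),B(y)\bigr)\,f(x)^{p\lambda}g(y)^{q\mu},$$
$$k(x,y)=M\bigl(A(x),B(y)\bigr)^{1-r}f(x)^{p}g(y)^{q},$$
and let $w=k=0$ elsewhere. Where $f(x)g(y)=0$, both $w$ and $k$ vanish. Everywhere else, (1) gives
$$f(x)g(y)=k(x,y)^{1/r}\,w(x,y)^{1/r'}. \tag{2}$$

*Step 1: $w$ has mass at most 1 on each line $x+y=z$.* On the interval $I\cap(z-J)$, the function $x\mapsto\Psi(A(x),B(z-x))$ is nondecreasing with values in $[0,1]$. Its derivative therefore has integral at most 1. By the chain rule and the arithmetic–geometric mean inequality, this derivative is, almost everywhere,
$$\lambda\cdot\frac{\Psi_1\,f(x)^p}{\lambda}+\mu\cdot\frac{\Psi_2\,g(z-x)^q}{\mu}\ \ge\ w(x,z-x), \tag{3}$$
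where $\Psi_1,\Psi_2$ are evaluated at $(A(x),B(z-x))$. Hence $\int w(x,z-x)\,dx\le1$.

*Step 2: Hölder's inequality on that line.* If $r>1$, apply Hölder's inequality to (2). If $r<1$, apply it to (2) rewritten as $k=(fg)^rw^{1-r}$. With all integrands evaluated at $(x,z-x)$, we get
$$\begin{aligned}
(f*g)(z)^r&\le\Bigl(\int k\,dx\Bigr)\Bigl(\int w\,dx\Bigr)^{r-1}&&\text{if } r>1,\\
\int k\,dx&\le (f*g)(z)^r\Bigl(\int w\,dx\Bigr)^{1-r}&&\text{if } r<1.
\end{aligned} \tag{4}$$
In both cases the last factor is at most 1 by Step 1. Thus, for every $z$,
$$(f*g)(z)^r\ \lessgtr\ \int k(x,z-x)\,dx. \tag{5}$$

*Step 3: integration in $z$.* The function $A$ is uniformly distributed on $(0,1)$ under the probability measure $f^p\,dx$, because its continuity gives $\int_{\{A\le a\}}f^p=a$. The same holds for $B$ under $g^q\,dy$. By Tonelli's theorem,
$$\iint k(x,z-x)\,dx\,dz=\iint k(x,y)\,dx\,dy=\int_0^1\!\!\int_0^1M(a,b)^{1-r}\,da\,db. \tag{6}$$
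Integrating (5) finishes the proof. ∎

For $\Psi(a,b)=\lambda a+\mu b$ we have $M\equiv1$, and this is the textbook proof. It remains to choose $\Psi$ better.

## 3. The choice of Ψ

Let
$$F(x)=\alpha e^{-\pi x^2/\mu},\qquad G(y)=\beta e^{-\pi y^2/\lambda},$$
where $\alpha=(p/\mu)^{1/(2p)}$ and $\beta=(q/\lambda)^{1/(2q)}$, so that $\|F\|_p=\|G\|_q=1$. The identity
$$\frac{x^2}{\mu}+\frac{y^2}{\lambda}=(x+y)^2+\frac{(\lambda x-\mu y)^2}{\lambda\mu}$$
gives
$$F(x)G(y)=H(x+y)\,\rho(\lambda x-\mu y), \tag{7}$$
where $H(z)=\alpha\beta\sqrt{\lambda\mu}\,e^{-\pi z^2}$ and $\rho(t)=(\lambda\mu)^{-1/2}e^{-\pi t^2/(\lambda\mu)}$.

On the line $x+y=z$, the last factor in (7) is $\rho(x-\mu z)$, which has integral 1. Hence $F*G=H$. Moreover,
$$\|H\|_r^2=\alpha^2\beta^2\lambda\mu\,r^{-1/r}=\frac{p^{1/p}q^{1/q}}{r^{1/r}}\,\mu^{1/p'}\lambda^{1/q'}=K^2,$$
since $\mu=|r'|/|p'|$, $\lambda=|r'|/|q'|$ and $1/p'+1/q'=1/r'$.

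The functions $A_0(x)=\int_{-\infty}^xF^p$ and $B_0(y)=\int_y^\infty G^q$ are diffeomorphisms from $\mathbb R$ onto $(0,1)$. Define $\Psi$ by
$$\Psi\bigl(A_0(x),B_0(y)\bigr)=\int_{-\infty}^{\lambda x-\mu y}\rho(t)\,dt .$$
Differentiating in $x$ and in $y$ gives
$$\frac{\Psi_1\,F(x)^p}{\lambda}=\frac{\Psi_2\,G(y)^q}{\mu}=\rho(\lambda x-\mu y), \tag{8}$$
with $\Psi_1,\Psi_2$ evaluated at $(A_0(x),B_0(y))$. In particular $\Psi_1,\Psi_2>0$.

The constant in Proposition 2 does not depend on $f$ and $g$, so we may compute it from (6) using the pair $(F,G)$. For this pair, (8) gives $w(x,y)=\rho(\lambda x-\mu y)$. Then (2) and (7) give $k(x,z-x)=H(z)^r\rho(x-\mu z)$. Therefore
$$\int_0^1\!\!\int_0^1M^{1-r}=\int H^r=K^r .$$
By Proposition 2 and homogeneity,
$$\|f*g\|_r\lessgtr K\|f\|_p\|g\|_q$$
for all nonnegative $f\in L^p(\mathbb R)$ and $g\in L^q(\mathbb R)$, with equality for $(F,G)$.

## 4. Higher dimensions and endpoint exponents

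This step is standard (compare [2, 5]). It uses Minkowski's integral inequality [9, Chapter VI]: for jointly measurable $h_t(x)\ge0$,
$$\Bigl\|\int h_t\,dt\Bigr\|_r\ \lessgtr\ \int\|h_t\|_r\,dt, \tag{9}$$
with $\le$ for $r\ge1$ and $\ge$ for $0<r\le1$.

**Induction on $N$.** For a function $f$ on $\mathbb R^{N-1}\times\mathbb R$ write $f_t=f(\cdot,t)$. Then $(f*g)_s=\int f_t*g_{s-t}\,dt$. By (9) and the theorem in dimension $N-1$,
$$\|(f*g)_s\|_r\ \lessgtr\ K^{N-1}\int\|f_t\|_p\,\|g_{s-t}\|_q\,dt .$$
Take $L^r$ norms in $s$, and apply the one-dimensional result to $t\mapsto\|f_t\|_p$ and $t\mapsto\|g_t\|_q$. This gives the constant $K^N$. The products $\prod_iF(x_i)$ and $\prod_iG(y_i)$ attain it.

**Endpoints.** The exponents not yet covered have $p=1$, $q=1$ or $r=\infty$.

- If $p=1$, then $q=r$ and $K=1$. The claim is (9) for $h_t=f(t)\,g(\cdot-t)$, $t\in\mathbb R^N$. The case $q=1$ is symmetric.
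- If $r=\infty$, then $q=p'$ and $K=C_pC_{p'}=1$. The claim is Hölder's inequality.

This completes the proof of Theorem 1. ∎

## 5. Supplement: the equality cases

Since nothing was approximated, the equality cases can be read from the proof. The following is Theorem 3 of [1] in the present normalization.

**Theorem 3.** *Let $N=1$, and let $p,q,r$ all lie in $(1,\infty)$ or all lie in $(0,1)$. Nonzero $f,g\ge0$ give equality in Theorem 1 if and only if, almost everywhere,*
$$f(x)=c_1e^{-\tau|p'|(x-x_0)^2},\qquad g(y)=c_2e^{-\tau|q'|(y-y_0)^2}$$
*for some $c_1,c_2,\tau>0$ and $x_0,y_0\in\mathbb R$.*

*Proof.* These pairs arise from $(F,G)$ by scalar multiplication, translations and a common dilation. All three operations preserve equality.

Conversely, suppose that equality holds and $\|f\|_p=\|g\|_q=1$. Use the function $\Psi$ of Section 3, and put $U=A_0^{-1}\circ A$ on $I$ and $V=B_0^{-1}\circ B$ on $J$. These maps are nondecreasing, locally absolutely continuous and onto $\mathbb R$. Almost everywhere,
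$$f^p=F(U)^p\,U',\qquad g^q=G(V)^q\,V'. \tag{10}$$

Both sides of (5) have integral $K^r$, so they are finite and equal for almost every $z$. Let $\Omega=\{f*g>0\}$. For almost every $z\in\Omega$, (4) forces $\int w(x,z-x)\,dx=1$. Then (3) is an equality for almost every $x\in I\cap(z-J)$, so the two quantities averaged in (3) agree. By (8) and (10), this says that
$$U'(x)=V'(y)\quad\text{for almost every }(x,y)\in I\times J\text{ with }x+y\in\Omega. \tag{11}$$

Let $S=\{f>0\}$ and $T=\{g>0\}$. Since
$$\iint_{x+y\notin\Omega}f(x)g(y)\,dx\,dy=\int_{\mathbb R\setminus\Omega}f*g=0,$$
(11) applies almost everywhere on $S\times T$. Together with (10), this shows that $U'=\kappa1_S$ and $V'=\kappa1_T$ almost everywhere, for one constant $\kappa>0$. Thus $U$ and $V$ are Lipschitz. They tend to $\pm\infty$ at the ends of $I$ and $J$, so $I=J=\mathbb R$.

Now (11) gives $1_S(x)=1_T(z-x)$ for almost every $(x,z)\in\mathbb R\times\Omega$. Average in $z$ over a set $E\subset\Omega$ with $0<|E|<\infty$. We find that $1_S$ agrees almost everywhere with the continuous function $x\mapsto|E\cap(T+x)|/|E|$. Hence $1_S$ is almost everywhere constant. Since $f\ne0$, the set $S$ has full measure, and then so does $T$.

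Therefore $U$ and $V$ are affine with the same slope. Since $1/\mu=|p'|/|r'|$ and $1/\lambda=|q'|/|r'|$, (10) gives the stated form. ∎

## 6. Comparison with the earlier short proofs

The present proof is closest to the transport proofs. For continuous positive $f$ and $g$, the maps $U,V$ of Section 5 are, up to normalization, the inverses of Barthe's transport maps. The difference lies in where Hölder's inequality is applied.

In [1] and [15] it is applied against a test function, along a family of curves that depend on $f$ and $g$ and cross the lines $x+y=z$. These curves must first be made into a coordinate system for the plane. Here it is applied along the lines $x+y=z$ themselves, that is, to the convolution integral as it stands. The only fact needed about the weight is that a monotone function with values in $[0,1]$ increases by at most 1.

This removes the following steps of [1]:

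1. The reformulation of the theorem in rotated coordinates.
2. The reduction to continuous positive functions, by Gaussian domination, mollification and passage to the limit.
3. The dual function in $L^{r'}$.
4. The construction of a diffeomorphism of the plane and the change of variables through its Jacobian.
5. The passage to a second triple of exponents $(p/r,\,q/r,\,1/r)$ to obtain the converse.
6. For the equality cases, Ball's lemma on convolutions of maximizers and the Fourier transform.

Compared with the heat-flow proofs, there are no second derivatives, integrations by parts, decay estimates or limits in time. The functions $f$ and $g$ are never smoothed or differentiated.
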